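# A short proof that truncated configuration categories are finitely presentable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boavida de Brito and Weiss proved that the truncated unordered configuration category of the interior of a compact topological manifold is a finitely presentable complete Segal space. Their proof attaches infinitely many families of inner horns in a carefully chosen order. We replace this by an explicit two-step contraction of slices: a morphism is sent first to its image and then to its whole target. An appendix proves the degreewise finiteness that the original proof takes for granted.

## 1. Introduction

Let $M$ be a topological manifold without boundary and let $\alpha\ge 1$ be an integer. The topological category $\mathsf{ucon}(M;\alpha)$ has as objects the subsets $S\subset M$ with $|S|\le\alpha$. Its object space is the disjoint union of the unordered configuration spaces $B_k(M)$ for $k\le\alpha$.

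A morphism $S\to T$ is a map $f\colon S\to T$ together with a Moore homotopy $S\times[0,a]\to M$ from the inclusion to $f$. The homotopy must be *sticky*: particles that have met stay together. Composition is concatenation. We denote a morphism and its underlying map by the same letter.

Write $\mathcal C$ for the nerve of this category. Thus $\mathcal C_n$ is the space of chains
$$\sigma=\bigl(S_0\xrightarrow{f_1}S_1\to\cdots\xrightarrow{f_n}S_n\bigr).$$
The isomorphism type of the underlying chain of finite sets is locally constant on $\mathcal C_n$.

Following [BW23], a *presentation* of $\mathcal C$ is a map of simplicial spaces $X\to\mathcal C$ that is a weak equivalence in Rezk's complete Segal space model structure. It is *finite* if two conditions hold.

* $X$ is *$m$-skeletal* for some $m$: it is the homotopy left Kan extension of its restriction to $\Delta_{\le m}$. Equivalently, derived mapping spaces out of $X$ can be computed on $\Delta_{\le m}$.
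* Each $X_n$ is *homotopy finite*, meaning weakly equivalent to a finite CW complex. (Replacing $X_n$ by $|\mathrm{Sing}\,X_n|$ makes this an actual homotopy equivalence.)

**Main Theorem** (Boavida de Brito–Weiss [BW23, Theorem 2.5]). *If $M$ is the interior of a compact topological manifold, then $\mathsf{ucon}(M;\alpha)$ has a finite presentation.*

For a map $f\colon S\to S'$ of finite sets, let $\beta(f)=|S'\smallsetminus f(S)|$, the number of points *born* along $f$. For a chain $\sigma$, put
$$b(\sigma)=|S_0|+\beta(f_1)+\dots+\beta(f_n),\qquad X_n=\{\sigma\in\mathcal C_n : b(\sigma)\le\alpha\}.$$
The number $b(\sigma)$ is the *defect* of [BW23, §4], rewritten as a count of births. We prove the Main Theorem in the following form.

**Theorem 1.** *The spaces $X_n$ form a simplicial subspace $X\subset\mathcal C$, and:*

1. *the inclusion $X\to\mathcal C$ is a presentation;*
2. *$X$ is $(2\alpha-1)$-skeletal;*
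3. *if $M$ is the interior of a compact topological manifold, each $X_n$ is homotopy finite.*

### Previous work

The subspace $X$ and the idea of using surjection–injection factorizations come from [BW23]. The substance of the theorem is part (1), which corresponds to [BW23, Proposition 4.8]. The proof there has four steps:

* Prove that surjection–injection factorizations are homotopically unique.
* Divide the infinitely many nondegenerate types of chains of defect $>\alpha$ into two classes, and match the classes by inner face maps.
* Order the matched pairs lexicographically by three integers.
* Check, by a case analysis of all other faces, that the pairs can be attached in this order as parametrized inner horns.

I know of no other proof. Related general results include Volpe's finiteness criteria for stratified homotopy types [V] and the treatment of Reedy $\infty$-categories by Haine, Ramzi and Steinebrunner [HRS]. Neither is used here.

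### What is new

The new proof of (1), in §3, rests on one observation: *replacing the tail of a chain by its images in a fixed target does not increase the number of births.* This contracts each slice of $X$, and (1) follows formally. All four steps above disappear, and the argument involves no induction. It uses two general facts about $\infty$-categories, stated in §2, and no result of [BW23].

Part (2) is a count (§4). Part (3) is used without proof in [BW23], so the appendix that proves it has no counterpart there. It is included because (3) is not obvious for manifolds that cannot be triangulated.

## 2. Preliminaries

**The simplicial space $\mathcal C$.** A Moore path in $\mathcal C_0$ is the same thing as a morphism whose underlying map is bijective. This has two consequences.

First, the target map $\mathcal C_1\to\mathcal C_0$ is a fibration. Indeed, a path $\omega$ starting at the target of $f$ lifts to the path $s\mapsto\omega|_{[0,s]}\circ f$. By pullback, the map $\mathcal C_n\to\mathcal C_{n-1}$ that forgets $S_0$ is also a fibration.

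Second, the inclusion of the identities into the space of bijective morphisms is a homotopy equivalence. The bijective morphisms are exactly the homotopy invertible ones, so these two facts make $\mathcal C$ a complete Segal space. (As in [BW23], we do not require Reedy fibrancy.)

For an object $T$, let $\mathcal C_{/T}$ be the nerve of the strict slice category. In degree $n$ it is the fibre over $T$ of the last-vertex map $\mathcal C_{n+1}\to\mathcal C_0$. That map is a fibration, so $\mathcal C_{/T}$ models the $\infty$-categorical slice.

**The subspace $X$.** Put $S_{-1}=\varnothing$ and let $f_0\colon S_{-1}\to S_0$ be the empty map, so that $b(\sigma)=\sum_{i=0}^n\beta(f_i)$. A point missed by $gf$ is either missed by $g$ or is the image of a point missed by $f$. Hence
$$\beta(gf)\le\beta(g)+\beta(f).$$
So face maps do not increase $b$, and degeneracy maps preserve it. Thus $X$ is a simplicial subspace of $\mathcal C$. Each $X_n$ is open and closed in $\mathcal C_n$, so strict pullbacks of $X\to\mathcal C$ are homotopy pullbacks.

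**Two standard facts.** Identify $\infty$-categories with complete Segal spaces. Let $L$ be the left adjoint to their inclusion into the $\infty$-category of simplicial spaces. A map $Y\to\mathcal C$ is a presentation exactly when $LY\to\mathcal C$ is an equivalence.

* **(A)** $L$ preserves finite products [R, Theorem 7.2]. In particular, it turns simplicial homotopies $Y\times\Delta[1]\to Y$ into natural transformations.
* **(B)** Pullback along a right fibration, such as $\mathcal C_{/T}\to\mathcal C$, preserves colimits of $\infty$-categories over the base. This is the exponentiability of right fibrations; see [AF] or [L, Proposition 3.3.1.3].

## 3. $X$ presents $\mathcal C$

Put $X_{/T}=X\times_{\mathcal C}\mathcal C_{/T}$. Its $n$-simplices are the chains $S_0\to\dots\to S_n\to T$ with $b(S_0\to\dots\to S_n)\le\alpha$. There is no condition on the last arrow.

The following lemma is the usual criterion for representability of a presheaf, in the form we need.

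**Lemma 2.** *If $\mathrm{id}_T$ is a terminal object of $L(X_{/T})$ for every $T$, then $F\colon LX\to\mathcal C$ is an equivalence.*

*Proof.* For a simplicial space $Y$ over $\mathcal C$, consider the natural map
$$L(Y\times_{\mathcal C}\mathcal C_{/T})\longrightarrow LY\times_{\mathcal C}\mathcal C_{/T}.$$
Both sides preserve colimits in $Y$: the left because pullback of simplicial spaces does, the right by (B). The map is an equivalence when $Y$ is a simplex, since then $Y$ and $Y\times_{\mathcal C}\mathcal C_{/T}$ are already complete Segal spaces. It is therefore always an equivalence. In particular,
$$L(X_{/T})\simeq LX\times_{\mathcal C}\mathcal C_{/T}.$$

On the right, the space of morphisms from $(S,u)$ to $(T,\mathrm{id}_T)$ is the homotopy fibre over $u$ of
$$\mathrm{Map}_{LX}(S,T)\longrightarrow\mathrm{Map}_{\mathcal C}(FS,T).$$
By hypothesis all these fibres are contractible. Every object of $LX$ is equivalent to a vertex of $X$, so $F$ is fully faithful. It is essentially surjective because $X_0=\mathcal C_0$. ∎

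**Proof of Theorem 1(1).** We contract the slices by natural transformations, in the manner of Quillen [Q, §1].

Fix $T$, and regard inclusions of configurations as morphisms of duration $0$. Every morphism $u\colon S\to T$ factors strictly as
$$S\longrightarrow u(S)\subset T,$$
where the first arrow carries the same Moore homotopy as $u$. The subset $u(S)\subset T$ is a locally constant function of $u$. If $u$ factors through $u'\colon S'\to T$, then $u(S)\subset u'(S')$.

Hence $u\mapsto(u(S)\subset T)$ is a continuous endofunctor $\mathrm{im}$ of the strict slice category, sending morphisms to inclusions. The factorization gives continuous natural transformations
$$\mathrm{Id}\ \Longrightarrow\ \mathrm{im}\ \Longrightarrow\ \mathrm{const}_{\mathrm{id}_T},$$
both equal to the identity at the object $\mathrm{id}_T$. On nerves they give two simplicial homotopies $\mathcal C_{/T}\times\Delta[1]\to\mathcal C_{/T}$.

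*We claim that both homotopies preserve $X_{/T}$.* Take a simplex $S_0\to\dots\to S_n\to T$ of $X_{/T}$. Let $I_i\subset T$ be the image of $S_i$, with $I_{-1}=\varnothing$.

The first homotopy produces the following chains over $T$:
$$S_0\to\dots\to S_{j-1}\to I_j\subset\dots\subset I_n\qquad(0\le j\le n+1).$$
At a position $i<j$, the births are unchanged. At a position $i\ge j$, the set of births is $I_i\smallsetminus I_{i-1}$. Each of its points is the image of a point of $S_i\smallsetminus f_i(S_{i-1})$, so it has at most $\beta(f_i)$ elements. Thus $b$ does not increase.

The second homotopy produces the chains
$$I_0\subset\dots\subset I_{j-1}\subset T=\dots=T.$$
A chain of subsets of $T$ has at most $|T|\le\alpha$ births. This proves the claim.

Now apply $L$, use (A), and compose the two transformations. On $L(X_{/T})$ we obtain a natural transformation $\eta$ from the identity to the constant functor at $e=\mathrm{id}_T$, with $\eta_e\simeq\mathrm{id}_e$.

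For any object $x$, naturality says that the self-map $g\mapsto\eta_e\circ g$ of $\mathrm{Map}(x,e)$ is homotopic to the constant map at $\eta_x$. It is also homotopic to the identity. So $\mathrm{Map}(x,e)$ is contractible, $e$ is terminal, and Lemma 2 applies. ∎

## 4. $X$ is $(2\alpha-1)$-skeletal

**Proof of Theorem 1(2).** For $f\colon S\to S'$, let $\mu(f)=|S|-|f(S)|$, the number of points lost in collisions. Then $|S'|-|S|=\beta(f)-\mu(f)$. For a chain $\sigma$ in $X$ with $S_n\ne\varnothing$, we therefore have
$$\sum_{i=1}^n\beta(f_i)\le\alpha,\qquad \sum_{i=1}^n\mu(f_i)=b(\sigma)-|S_n|\le\alpha-1.$$
A map that is not bijective has $\beta+\mu\ge1$. So at most $2\alpha-1$ arrows of $\sigma$ are not bijective. The same holds trivially if $S_n=\varnothing$.

By the skeletal filtration, it suffices to show that the homotopy latching map
$$\operatorname*{hocolim}_{\varnothing\ne A\subset\{1,\dots,n\}}X_{n-|A|}\longrightarrow X_n$$
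is a weak equivalence for $n\ge2\alpha$. Here $X_{n-|A|}\to X_n$ inserts identities at the positions in $A$. By the Segal and completeness conditions for $\mathcal C$, this insertion is a weak equivalence onto the union of those components of $X_n$ where $f_i$ is bijective for all $i\in A$.

Fix a component $Z$ of $X_n$, and let $J$ be its set of bijective positions. The part of the diagram over $Z$ is equivalent to the constant diagram $Z$, indexed by the nonempty subsets of $J$. For $n\ge2\alpha$, the count above gives $J\ne\varnothing$. The indexing poset then has a largest element and is contractible, so the homotopy colimit is $Z$. ∎

Together with part (3), proved in the appendix, this establishes the Main Theorem.

**Remark.** As in [BW23], the map $X\to\mathcal C$ is even a weak equivalence in the Segal space model structure. To see this, let $X\to X'$ be the Segal localization. It is an equivalence in degree $0$, because the spine inclusions are. By (1) and [R, Theorem 7.7], the map $X'\to\mathcal C$ is a Dwyer–Kan equivalence. Since it is also an equivalence in degree $0$, it is an equivalence in every degree.

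## Appendix. Degreewise finiteness

Write $F_k(M)$ for the ordered configuration space, so that $B_k(M)=F_k(M)/\Sigma_k$. Let $d=\dim M$.

**Lemma 3** ([BW18, §3.1], in unordered form). *The fibre over $T$ of the target map $\mathcal C_1\to\mathcal C_0$ is weakly equivalent to $\coprod_{k\le\alpha}B_k(T\times\mathbb R^d)$.*

*Proof.* We recall the argument to make its equivariance visible. The fibre is $\coprod_{k\le\alpha}\Phi_k(M)/\Sigma_k$, where $\Phi_k(M)$ is the space of sticky paths in $M^k$ from $F_k(M)$ to $T^k$. We may rescale all paths to duration $1$. Choose a neighbourhood $U\cong T\times\mathbb R^d$ of $T=T\times 0$. Since $\Sigma_k$ acts freely, it suffices to show that the equivariant maps
$$\Phi_k(M)\hookleftarrow\Phi_k(U)\xrightarrow{\ \gamma\mapsto\gamma(0)\ }F_k(U)$$
are weak equivalences.

Miller's theorem [M, Theorem 4.9], as applied in [BW18, §3.1], says that the paths with no collision before the final moment form a subspace whose inclusion is a homotopy equivalence. This holds for both $M$ and $U$. Any compact family of such paths can be moved into $U$ by shrinking the paths to their final segments, and this keeps paths in $U$ inside $U$. So the left map is a weak equivalence.

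In $U$, use the homotopy $(1-st)\gamma(t)$ followed by $(1-t)\gamma((1-s)t)$, for $s\in[0,1]$. This deforms $\gamma$ through sticky paths to the straight path $(1-t)\gamma(0)$. So the right map is a homotopy equivalence. ∎

**Lemma 4.** *If $M$ is the interior of a compact topological manifold $W$, then $B_k(M)$ is homotopy finite.*

*Proof.* We may assume that $W$ is connected. For a pair of spaces $(P,P')$, let $D_P\subset P^k$ consist of the tuples with two equal entries or with an entry in $P'$. For the pair $(W,\partial W)$ we have $F_k(M)=W^k\smallsetminus D_W$.

Let $(K,K')$ be a finite simplicial pair. Ordering the vertices gives a $\Sigma_k$-invariant product triangulation of $K^k$. In it, $D_K$ is a subcomplex and the remaining simplices are permuted freely. The complement $K^k\smallsetminus D_K$ deformation retracts equivariantly onto a subcomplex of the barycentric subdivision. This proves the lemma whenever $W$ is triangulable, in particular when $W$ is smooth or $d\le2$.

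For general $W$ with $d\ge3$, we use two classical theorems.

* Compact topological manifolds have the homotopy type of finite complexes [We].
* A connected space of CW homotopy type, with finitely presented fundamental group $G$, is homotopy finite if the chain complex of its universal cover is equivalent to a bounded complex of finitely generated free $\mathbb ZG$-modules [Wa].

By the first, the collared pair $(W,\partial W)$ is homotopy equivalent to a finite simplicial pair $(K,K')$. Put $G=\pi_1(W)^k\rtimes\Sigma_k$, a finitely presented group. Passing to universal covers and $k$-th powers gives a $G$-homotopy equivalence of pairs
$$(\widetilde W^k,\widetilde D_W)\simeq(\widetilde K^k,\widetilde D_K),$$
where $\widetilde D$ denotes the preimage of $D$. The maps and homotopies are proper, since both actions are proper and cocompact.

The manifold $V=\widetilde W^k\smallsetminus\widetilde D_W$ is simply connected. Indeed, forgetting coordinates one at a time exhibits it as an iterated Fadell–Neuwirth bundle. Each fibre is the complement of a closed discrete subset of $\widetilde M$, and is simply connected because $d\ge3$. So $V$ is the universal cover of $B_k(M)$, with deck group $G$.

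Poincaré duality, excision and proper homotopy invariance now give equivalences in the derived category of $\mathbb ZG$-modules:
$$C_*(V)\simeq C_c^{dk-*}(V)\simeq C_c^{dk-*}(\widetilde W^k,\widetilde D_W)\simeq C_c^{dk-*}(\widetilde K^k,\widetilde D_K).$$
Here $C_c^*$ denotes compactly supported Alexander–Spanier cochains, with the $G$-action twisted by the orientation character of $V$.

The last term is computed by finitely supported simplicial cochains. The simplices outside $\widetilde D_K$ form finitely many free $G$-orbits, so these cochains form a bounded complex of finitely generated free $\mathbb ZG$-modules. Wall's criterion applies. ∎

**Proof of Theorem 1(3).** By Lemma 4, $\mathcal C_0$ is homotopy finite. The fibres of the fibration $\mathcal C_n\to\mathcal C_{n-1}$ are fibres of the target map, so they are homotopy finite by Lemmas 3 and 4. A fibration with homotopy finite base and fibres has homotopy finite total space, by induction over the cells of the base. Hence every $\mathcal C_n$ is homotopy finite. So is $X_n$, which is a union of components of $\mathcal C_n$. ∎
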